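\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mer}{\mathcal M}
\newcommand{\SG}{\mathfrak S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
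\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Bogomolov--Guan manifolds: short proofs]{Geometry and automorphisms of Bogomolov--Guan manifolds: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 32J10, 32J18, 32M18}

\begin{document}

\begin{abstract}
Bogomolov, Kurnosov, Kuznetsova and Yasinsky proved that the algebraic reduction of a Bogomolov--Guan manifold $Q$ of dimension $2n-2$ is an abelian fibration over $\PP^{n-1}$. We deduce this directly from the fact that a fiber of a Kodaira surface is homologous to zero. We also give short proofs of their theorems on submanifolds and automorphisms of $Q$. The last argument gives more: every finite group of bimeromorphic selfmaps of $Q$ has order at most $36n^4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Holomorphic symplectic manifolds}
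A complex manifold is \emph{holomorphic symplectic} if it carries a closed non-degenerate holomorphic $2$-form. Guan \cite{Guan} discovered that a compact simply connected manifold of this kind need not be K\"ahler, and Bogomolov \cite{Bog} recovered these examples from Hilbert schemes of Kodaira surfaces. Following \cite{BKKY}, we refer to them as \emph{BG-manifolds}.

The construction involves an elliptic curve $E$, a line bundle $\LL$ on $E$ of non-zero degree, and an integer $n\geqslant 3$ dividing this degree. The resulting manifold $Q$ has dimension $2n-2$ and is a finite cover of an orbifold $W_F$, called its \emph{base}. Both map to the linear system $|n[0]|=\PP^{n-1}\subset\Sym^nE$. The purpose of this note is to give simple proofs of the three main theorems of Bogomolov, Kurnosov, Kuznetsova and Yasinsky \cite{BKKY}. The only result about BG-manifolds that we assume is Bogomolov's existence theorem, which defines them.

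\subsection{Algebraic reduction and submanifolds}
The central statement is the following.

\begin{theoremA}
Let $Q$ be a BG-manifold of dimension $2n-2$ with base $W_F$. The maps
\[
\Phi\colon Q\to\PP^{n-1},\qquad \Pi\colon W_F\to\PP^{n-1}
\]
are surjective with connected fibers, and their general fibers are abelian varieties. They are the algebraic reductions of $Q$ and $W_F$. In particular, $Q$ has algebraic dimension $n-1$.
\end{theoremA}

The proof in \cite{BKKY} shows, by means of derivations of function fields, that a certain torus bundle either is Moishezon or has only the meromorphic functions of its base. The first possibility is then excluded using Artin's algebraization theorem, a projectivity criterion from the minimal model program, and properties of Fujiki's class $\mathcal C$. Connectedness of the fibers is extracted from the fundamental group computations of \cite{Bog}.

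We replace the first two steps by one observation. The structure group of the relevant torus bundle is generated by elliptic curves whose orbits are homologous to fibers of embedded Kodaira surfaces, hence to zero. A general orbit therefore misses the poles of a given meromorphic function, so the function is constant on it. For connectedness we use that $\Pi$ has local sections and $\PP^{n-1}$ is simply connected.

The use of null-homologous elliptic curves to control meromorphic functions is classical, cf.\ Calabi and Eckmann \cite{CE}. Our Kodaira surfaces lie over translates of the antidiagonal curves that appear in \cite{BKKY}. The closest recent work is by Kurnosov and R\'ios Ortiz \cite{KR}. In their study of the cohomology of $Q$, which is based on Guan's nilmanifold model and the decomposition theorem, they identify the algebraic reduction in that model and show that $H^2(Q,\CC)$ restricts to zero on its general fiber. Our argument needs no information about the cohomology of $Q$.

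The second theorem concerns submanifolds; smoothness plays no role in it.

\begin{theoremB}
Let $X\subset Q$ be an irreducible closed analytic subspace, and put $Z=\Phi(X)$.
\begin{enumerate}
\item If $Z$ is a point, then $X$ is Moishezon. For a general point $Z$ it is a subvariety of the abelian variety $\Phi^{-1}(Z)$.
\item Suppose that $Z$ is a curve. Let $C$ be the normalization of an irreducible component of the preimage of $Z$ in $E^n$, with projections $p_1,\dots,p_n\colon C\to E$.
\begin{enumerate}
\item If the degrees of the $p_i$ are not all equal, then $X$ is not Moishezon.
\item If the line bundles $p_i^*\LL$ are all isomorphic, then $X$ is Moishezon.
\end{enumerate}
Both cases occur, with $Z$ smooth, for suitable $Q$.
\item If $\dim Z\geqslant2$, then $X$ is not Moishezon.
\end{enumerate}
\end{theoremB}

This includes the precise form of Theorem B given in \cite[Section 6]{BKKY}. For (2a) and (3) we integrate exact forms. That method is not ours: it is used by Abubakarova, Kuznetsova and Verbitsky \cite{AKV}, who go on to classify the projective subvarieties of $Q$. We include the argument because it is short and rests on the same lemma as Theorem A.

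\subsection{Automorphisms}
A group is \emph{Jordan} if its finite subgroups have normal abelian subgroups of uniformly bounded index. It is \emph{quasi-bounded} if its finite abelian subgroups can be generated by a uniformly bounded number of elements, and \emph{strongly Jordan} if it has both properties. Let $\Bim(Q)$ be the group of bimeromorphic selfmaps of $Q$, and let $\Bim(Q)_\Phi$ consist of those $\varphi$ for which $\Phi\circ\varphi=\Phi$.

\begin{theoremC}
There is an exact sequence
\[
1\to\Bim(Q)_\Phi\to\Bim(Q)\to\Delta\to1,
\]
where $\Delta\subset\PGL_n(\CC)\subset\Bir(\PP^{n-1})$ has order at most $6n^2$. Every finite subgroup of $\Bim(Q)$ has order at most $36n^4$. In particular, $\Aut(Q)$, $\Bim(Q)_\Phi$ and $\Bim(Q)$ are strongly Jordan.
\end{theoremC}

Theorem C of \cite{BKKY} says that $\Aut(Q)$ and $\Bim(Q)_\Phi$ are strongly Jordan and that $\Bim(Q)$ is quasi-bounded. The Jordan property of $\Bim(Q)$ and the boundedness of its finite subgroups are posed there as open questions. We keep the idea of \cite{BKKY} that the discriminant of $\Phi$ is the dual variety of $E$, but use biduality in place of the analysis of its singular points and the Heisenberg representation. No result on finite subgroups of Cremona groups is needed, because $\Bim(Q)$ acts by isomorphisms in codimension one. This is a standard device in the K\"ahler case, see e.g.\ \cite{PS}.

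Section \ref{sec:prelim} collects general facts on complex spaces. Section \ref{sec:BG} recalls the construction of $Q$ and describes the fibers of $\Phi$. Theorems A, B and C are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

In this section all complex spaces are compact, reduced and irreducible; a general reference is \cite{Ueno}. We write $\Mer(M)$ for the field of meromorphic functions on $M$. Its transcendence degree is the \emph{algebraic dimension} of $M$, and $M$ is \emph{Moishezon} if this number equals $\dim M$. A surjective morphism from $M$ to a projective variety $M_0$ with irreducible general fiber is an \emph{algebraic reduction} if it induces an isomorphism $\Mer(M_0)\cong\Mer(M)$. If $M\to M'$ is finite and surjective, then $\Mer(M)$ is algebraic over $\Mer(M')$.

The remaining facts are needed only for Theorem B. Every Moishezon space is a holomorphic image of a connected projective manifold. Closed subspaces and holomorphic images of Moishezon spaces are Moishezon, and so are spaces with a projective morphism to a Moishezon space.

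\begin{lemma}\label{lem:moish}
Let $f\colon M\to M'$ be a generically finite surjective morphism. An irreducible closed subspace $X\subset M$ is Moishezon if and only if $f(X)$ is.
\end{lemma}

\begin{proof}
Only the ``if'' part needs proof. It is clear for finite $f$, so by Stein factorization we may assume that $f$ is bimeromorphic. By Hironaka's Chow lemma \cite{Hir}, there is a bimeromorphic morphism $g\colon\widetilde M\to M$ such that $f\circ g$ is projective. The irreducible components of $g^{-1}(X)$ are projective over $f(X)$, hence Moishezon, and one of them maps onto $X$.
\end{proof}

\section{Kodaira surfaces and BG-manifolds}\label{sec:BG}

\subsection{Kodaira surfaces}
Let $E$ be an elliptic curve with flat coordinate $z$, and put $\omega=\sqrt{-1}\,dz\wedge d\bar z$. Let $\LL$ be a line bundle on $E$ of degree $m\neq0$, and let $\LL^\times$ be the complement of its zero section. For a complex number $\lambda$ with $|\lambda|>1$, the \emph{Kodaira surface} $S=\LL^\times/\lambda^{\ZZ}$ is a principal bundle
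\[
\pi\colon S\to E
\]
under the elliptic curve $F=\CC^*/\lambda^\ZZ$. We write the group law of $F$ multiplicatively.

\begin{lemma}\label{lem:kodaira}
The surface $S$ has the following properties.
\begin{enumerate}
\item One has $\pi^*\omega=d\theta$ for an $F$-invariant $1$-form $\theta$ which is constant on each fundamental vector field of $F$. In particular, the fibers of $\pi$ are zero in $H_2(S,\RR)$.
\item There are a point $c\in E$ and an $F$-equivariant automorphism $\iota$ of $S$ such that $\pi(s)+\pi(\iota s)=c$ for all $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a Hermitian metric on $\LL$ whose curvature is a constant multiple of $\omega$. The constant is non-zero since $m\neq0$. In a local trivialization with fiber coordinate $w$ we have $\|v\|^2=|w|^2e^{-u(z)}$, so
\[
d^c\log\|v\|^2=d^c\log|w|^2-d^cu .
\]
This form on $\LL^\times$ is $\CC^*$-invariant and constant on each fundamental vector field. Its differential $-dd^cu$ is a non-zero constant multiple of the pullback of $\omega$. After rescaling it descends to $\theta$. Finally, $[\pi^*\omega]$ is Poincar\'e dual to a non-zero multiple of a fiber.

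(2) The group $E$ is divisible, so $\LL\cong\OO_E(m[e])$ for some $e\in E$. The reflection $x\mapsto 2e-x$ fixes $e$, so it lifts to a fiberwise linear automorphism of $\LL$. This lift induces $\iota$, with $c=2e$.
\end{proof}

\subsection{The Bogomolov--Guan construction}
Fix $n\geqslant3$ dividing $m$. By Abel's theorem, the effective divisors of degree $n$ on $E$ with sum $0$ form the projective space $\PP^{n-1}=|n[0]|$. Let $S^{[n]}$ be the Hilbert scheme (Douady space) of $n$ points on $S$, and let $W$ be the preimage of $\PP^{n-1}$ under
\[
S^{[n]}\to\Sym^nS\to\Sym^nE .
\]
It is a smooth connected hypersurface on which $F$ acts with finite stabilizers. The quotient $W_F=W/F$ is a normal complex space of dimension $2n-2$ with a surjection $\Pi\colon W_F\to\PP^{n-1}$. The free orbits form a smooth open subset $W_F^\circ\subset W_F$, on which the symplectic form of $S^{[n]}$ induces a holomorphic symplectic form $\sigma$. For this construction and the next theorem see \cite[Section 3]{Bog}, or the account in \cite[Section 2.4.2]{KV}.

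\begin{theorem}[Bogomolov]
There exist a connected, simply connected, compact complex manifold $Q$ and a finite surjective morphism $p\colon Q\to W_F$ of degree $n^2$ such that $p^*\sigma$ extends to a holomorphic symplectic form on $Q$.
\end{theorem}

This $Q$ is the \emph{BG-manifold}, and $\Phi=\Pi\circ p$. As the form on $Q$ is non-degenerate, $K_Q$ is trivial and $p$ is unramified over $W_F^\circ$.

We also use the ordered version of the construction. Put
\[
A=\{x\in E^n:\ x_1+\dots+x_n=0\},\qquad Y=(\pi^n)^{-1}(A)\subset S^n,\qquad N=Y/F,
\]
where $F$ acts diagonally. Then $Y$ and $N$ are principal bundles over $A\cong E^{n-1}$ under $F^n$ and $F^n/F$ respectively. In particular, they are connected compact manifolds. The Hilbert--Chow morphism induces a bimeromorphic morphism $\delta$ in the commutative diagram
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix{
Q\ar[r]^{p}\ar[drr]_{\Phi} & W_F\ar[r]^{\delta}\ar[dr]^{\Pi} & N/\SG_n\ar[d] & N\ar[l]\ar[d]^{\eta}\\
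&& \PP^{n-1} & A\ar[l]_{\alpha}
}}
\end{equation}
where $\alpha$ is the quotient by the symmetric group $\SG_n$. Let $D\subset\PP^{n-1}$ be the set of non-reduced divisors, and put $U=\PP^{n-1}\setminus D$. Being the image of $\{x\in A: x_1=x_2\}\cong E^{n-2}$, the set $D$ is an irreducible hypersurface.

\begin{proposition}\label{prop:fibers}
The fibers of $\Pi$ and $\Phi$ are connected. Over a small ball $B\subset U$ one has
\[
\Pi^{-1}(B)\cong B\times (F^n/F),\qquad \Phi^{-1}(B)\cong B\times T,
\]
where $T$ is an abelian variety, and $p$ is given by an isogeny $T\to F^n/F$.
\end{proposition}

\begin{proof}
Over $B$ we can order the $n$ points of the divisor and trivialize $\pi$ near each of them. This gives $\Pi^{-1}(B)\cong B\times(F^n/F)$ and shows that $\Pi^{-1}(B)\subset W_F^\circ$. Since the general fiber of $\Pi$ is connected, all its fibers are connected by Stein factorization.

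Now let $x\in\PP^{n-1}$ be arbitrary, and choose a holomorphic section $s$ of $\pi$ near the support of $x$. For $y$ close to $x$, the image $s(y)$ of the subscheme $y\subset E$ is a point of $W$ depending holomorphically on $y$. Its stabilizer in $F$ is trivial, because its support meets each fiber of $\pi$ at most once. Thus $\Pi$ has a section near $x$ with values in $W_F^\circ$.

The finite surjection $p$ is open, as $W_F$ is normal. So each connected component of $\Phi^{-1}(x)$ has open and closed image in $\Pi^{-1}(x)$, and hence maps onto it. Since $p$ is unramified over $W_F^\circ$, our section lifts to a local section of $\Phi$ through any prescribed component of $\Phi^{-1}(x)$. In the Stein factorization $Q\to R\to\PP^{n-1}$, the finite map $R\to\PP^{n-1}$ therefore has a local section through every point of $R$. The image of such a section is open, because $R$ is normal of dimension $n-1$. Hence $R$ is a connected unramified cover of $\PP^{n-1}$, so $R=\PP^{n-1}$ and $\Phi$ has connected fibers.

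Finally, $\Phi^{-1}(B)$ is a connected finite unramified cover of $B\times(F^n/F)$, so it has the stated form.
\end{proof}

\section{The algebraic reduction of BG-manifolds}\label{sec:A}

The following statement is the heart of Theorem A.

\begin{proposition}\label{prop:key}
Every meromorphic function on $Y$ is $F^n$-invariant. In other words, $\Mer(Y)=\Mer(A)$.
\end{proposition}

\begin{proof}
For $i\neq j$, let $F_{ij}\subset F^n$ be the elliptic curve of all elements with equal entries in places $i$ and $j$ and with $1$ elsewhere. As $n\geqslant3$, these subgroups generate $F^n$. Indeed, every element of $F$ is a square, and
\[
(t,t,1)\,(t,1,t)\,(1,t,t)^{-1}=(t^2,1,1).
\]
So it suffices to prove invariance under each $F_{ij}$, and by symmetry under $F_{12}$.

Take $c$ and $\iota$ as in Lemma \ref{lem:kodaira}(2). Using $n\geqslant3$ again, choose $s_3,\dots,s_n\in S$ with $\pi(s_3)+\dots+\pi(s_n)=-c$. The map
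\[
S\to Y,\qquad s\mapsto(s,\iota s,s_3,\dots,s_n)
\]
sends each fiber of $\pi$ isomorphically onto an orbit of $F_{12}$. All orbits of $F_{12}$ are homologous, since $Y$ is connected. By Lemma \ref{lem:kodaira}(1), they are all zero in $H_2(Y,\RR)$.

Let $f\in\Mer(Y)$ have polar divisor $P$, and let $\Gamma$ be the $F_{12}$-orbit of a point of $Y\setminus P$. Then $P|_\Gamma$ is an effective divisor of degree $P\cdot\Gamma=0$, so $\Gamma$ does not meet $P$. Hence $f$ is holomorphic on the compact connected curve $\Gamma$, and therefore constant on it.
\end{proof}

\begin{proof}[Proof of Theorem A]
The statements on fibers are contained in Proposition \ref{prop:fibers}. By Proposition \ref{prop:key}, the inclusions $\Mer(A)\subset\Mer(N)\subset\Mer(Y)$ are equalities. So diagram \eqref{eq:diagram} gives
\[
\Mer(W_F)=\Mer(N)^{\SG_n}=\Mer(A)^{\SG_n}=\Mer(\PP^{n-1}).
\]
Any $f\in\Mer(Q)$ is algebraic over this field, because $p$ is finite. Thus $f$ takes finitely many values on a general fiber of $\Phi$. This fiber is a connected manifold, so $f$ is constant on it. The image of $(\Phi,f)\colon Q\dashrightarrow\PP^{n-1}\times\PP^1$ is then the graph of a rational function, and $f$ is the pullback of this function.
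\end{proof}

\begin{remark}
Theorem A is printed in \cite{BKKY} with $n\geqslant2$, although BG-manifolds are defined there only for $n>2$. The value $n=2$ must indeed be excluded. For $n=2$ and $\LL=\OO_E(2[0])$ we can take $c=0$, and $(s,t)\mapsto(s,t\cdot\iota s)$ induces an isomorphism $E\times F\cong N$. Then $W_F$ and its finite covers have algebraic dimension $2$.
\end{remark}

\section{Submanifolds of BG-manifolds}\label{sec:B}

We prove Theorem B by passing from $Q$ to the torus bundle $N$, as in \cite{BKKY,AKV}.

\begin{proof}[Proof of Theorem B]
Choose an irreducible closed subspace $X'\subset N$ mapping onto $\delta(p(X))\subset N/\SG_n$. By Lemma \ref{lem:moish}, $X$ is Moishezon if and only if $X'$ is. The image $\eta(X')$ is an irreducible component of $\alpha^{-1}(Z)$. These components are permuted transitively by $\SG_n$, so in case (2) we may assume that $C$ is the normalization of $\eta(X')$.

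If $Z$ is a point, then $X'$ lies in a fiber of $\eta$, which is an abelian variety. Together with Proposition \ref{prop:fibers}, this proves (1).

In case (2b), the principal $F$-bundles $p_i^*S$ over $C$ can be identified with one another. The map $(s_1,\dots,s_n)\mapsto(s_2/s_1,\dots,s_n/s_1)$ then gives $C\times_AN\cong C\times F^{n-1}$. The image of this projective manifold in $N$ contains $X'$, so $X'$ is Moishezon.

To prove (2a) and (3), suppose that $X'$ is Moishezon. Take a surjection $M\to X'$ from a connected projective manifold of dimension $k$ with a K\"ahler form $\kappa$. Let $\theta_i$, $\omega_i$ and $dz_i$ denote the pullbacks of $\theta$, $\omega$ and $dz$ from the $i$-th factor. By Lemma \ref{lem:kodaira}(1), the form $\theta_i-\theta_j$ on $Y$ is invariant under the diagonal action of $F$ and vanishes along its orbits. It therefore descends to $N$, where its differential is $\omega_i-\omega_j$. Hence
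\begin{equation}\label{eq:equal}
[\omega_1]=\dots=[\omega_n]\quad\text{in }H^2(M,\RR).
\end{equation}

If $\dim Z\geqslant2$, then some $dz_i\wedge dz_j$ is not identically zero on $M$. Now \eqref{eq:equal} gives the contradiction
\[
0<\int_M\omega_i\wedge\omega_j\wedge\kappa^{k-2}=\int_M\omega_i\wedge\omega_i\wedge\kappa^{k-2}=0,
\]
which proves (3).

If $Z$ is a curve, then $M\to A$ factors through a surjection $g\colon M\to C$. The map $g^*$ is injective on $H^2(C,\RR)$, since $\int_Mg^*\nu\wedge\kappa^{k-1}>0$ for an area form $\nu$ on $C$. By \eqref{eq:equal}, the forms $p_i^*\omega$ are cohomologous on $C$, so the maps $p_i$ have equal degrees. This proves (2a). Example \ref{ex:curves} below shows that both cases of (2) occur.
\end{proof}

\begin{example}\label{ex:curves}
The divisors $[x]+[-x]+(n-2)[0]$ with $x\in E$ form a line $Z$. Here $C=E$ and the degrees of the $p_i$ are $1,1,0,\dots,0$, so we are in case (2a).

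Now let $n=2r$ and $\LL=\OO_E(m[0])$, cf.\ \cite[Section 2.2]{AKV}. The divisors $r[x]+r[-x]$ correspond to the sections $(a\wp+b)^r$ of $\OO_E(n[0])$, so they form a smooth rational normal curve $Z$. Here $C=E$ and $p_i=\pm\mathrm{id}$, so we are in case (2b). In both examples one can take for $X$ any irreducible component of $\Phi^{-1}(Z)$ that dominates $Z$.
\end{example}

\section{Automorphisms of \texorpdfstring{$Q$}{Q}}\label{sec:C}

By Theorem A, each $\varphi\in\Bim(Q)$ induces a unique $\varphi_0\in\Bir(\PP^{n-1})$ with $\Phi\circ\varphi=\varphi_0\circ\Phi$. The homomorphism $\varphi\mapsto\varphi_0$ has kernel $\Bim(Q)_\Phi$. Let $\Delta$ be its image.

\begin{proposition}\label{prop:base}
The group $\Delta$ lies in $\PGL_n(\CC)$ and has order at most $6n^2$.
\end{proposition}

\begin{proof}
The subschemes of length $l$ supported at a given point of a smooth surface form a space of dimension $l-1$ \cite{Bri}. So in any fiber of $W\to\PP^{n-1}$, the subschemes supported at $r$ points form a set of dimension at most $r+(n-r)=n$. Hence all fibers of $\Phi$ have dimension $n-1$. In particular, no divisor of $Q$ is mapped into a subvariety of codimension two.

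A map $\varphi\in\Bim(Q)$ is holomorphic outside a subset of codimension at least two. If $\Omega$ trivializes $K_Q$, then $\varphi^*\Omega$ extends to $Q$ by Hartogs' theorem, so it is a non-zero constant multiple of $\Omega$. Thus $\varphi$ is a local isomorphism wherever it is holomorphic. The same holds for $\varphi^{-1}$, so $\varphi$ permutes the prime divisors of $Q$.

Let $H\subset\PP^{n-1}$ be an irreducible hypersurface, and let $H'$ be the closure of its image under $\varphi_0$. Each irreducible component of $\Phi^{-1}(H)$ is a divisor dominating $H$, so $\varphi$ sends it to a divisor contained in $\Phi^{-1}(H')$. Hence $H'$ is a hypersurface. The same applies to $\varphi_0^{-1}$, so $\varphi_0$ is an isomorphism in codimension one. It therefore preserves $\OO(1)$ and is linear. We also see that $\Phi^{-1}(H)$ and $\Phi^{-1}(H')$ have the same number of irreducible components.

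If $H\neq D$, this number is one, because $\Phi^{-1}(H\cap U)$ is irreducible by Proposition \ref{prop:fibers}. For $H=D$ it is at least two. Indeed, the non-reduced subschemes form a non-empty $F$-invariant divisor in $W$ lying over $D$, and there are also reduced subschemes over $D$. Consequently $\varphi_0(D)=D$.

The linear system $|n[0]|$ embeds $E$ into the dual of $\PP^{n-1}$, and $D$ is the set of hyperplanes tangent to $E$. By the biduality theorem \cite[Chapter 1, Theorem 1.1]{GKZ}, the dual variety of $D$ is $E$. So $\Delta$ acts on $E$ and preserves the class of $n[0]$. The action is faithful, since $E$ is irreducible and lies in no hyperplane. Exactly $n^2$ translations preserve the class of $n[0]$, and the translations have index at most $6$ in $\Aut(E)$. Thus $|\Delta|\leqslant6n^2$.
\end{proof}

\begin{proposition}\label{prop:fiberwise}
Every finite subgroup $G\subset\Bim(Q)_\Phi$ has order at most $6n^2$.
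\end{proposition}

\begin{proof}
A meromorphic map from a complex manifold to a complex torus is holomorphic: the pullbacks of the invariant holomorphic $1$-forms extend by Hartogs' theorem, and one recovers the map by integrating them. So in each chart $\Phi^{-1}(B)\cong B\times T$ of Proposition \ref{prop:fibers}, an element of $G$ has the form
\[
(b,t)\mapsto(b,\ \ell(t)+\tau(b)),
\]
where $\tau\colon B\to T$ is holomorphic and $\ell$ is a group automorphism of $T$. The map $\ell$ describes the action on the first homology of the fibers. It is therefore independent of $b$ and commutes with the monodromy of $\Phi$ over $U$.

Since $\alpha^{-1}(U)$ is connected, loops in $U$ realize all permutations of the $n$ points of a divisor. Thus the monodromy acts on
\[
H_1(T,\RR)=\Lie(T)=\Lie(F^n/F)=\CC^n/\CC
\]
through the standard irreducible representation of $\SG_n$. By Schur's lemma, $\ell$ is a scalar, necessarily a root of unity. It preserves $H_1(T,\QQ)\cong H_1(F,\QQ)^{n-1}$, hence also $H_1(F,\QQ)\subset\CC$, so it has degree at most two over $\QQ$. These scalars therefore form a cyclic group of order at most $6$. So the subgroup $G_0\subset G$ defined by $\ell=1$ has index at most $6$.

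An element of $G_0$ acts on each fiber $Q_b=\Phi^{-1}(b)$ over $U$ as the translation by a point $\tau(b)\in H_1(Q_b,\RR)/H_1(Q_b,\ZZ)$ of order dividing $|G|$. By continuity, $\tau$ is locally constant. So it is determined by its value at one point, and this value is fixed by the monodromy. Hence $G_0$ embeds into the group of points of $T$ fixed by an $n$-cycle $\mu$. The eigenvalues of $\mu$ on $\CC^n/\CC$ are the $n$-th roots of unity $\zeta\neq1$, so this group has order
\[
\deg(1-\mu)=\Bigl|\prod_{\zeta\neq1}(1-\zeta)\Bigr|^2=n^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
The exact sequence was constructed at the beginning of this section. By Propositions \ref{prop:base} and \ref{prop:fiberwise}, a finite subgroup of $\Bim(Q)$ has order at most $6n^2\cdot6n^2$. A group whose finite subgroups have bounded order is strongly Jordan, and so are all its subgroups.
\end{proof}

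\end{document}
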